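\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\def\gG{\mathfrak{G}}
\def\gM{\mathfrak{M}}
\def\gN{\mathfrak{N}}
\def\gn{\mathfrak{n}}
\def\ga{\mathfrak{a}}
\def\K{\mathcal{K}}
\def\Cs{\mathbf{C}^*}
\def\hJ{\hat J}

\begin{document}

\title[Egorov's theorem and measured quantum groupoids]{Egorov's theorem and measured quantum groupoids with a central basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to a theorem of M. Enock, the coefficients of the pseudo-multiplicative unitary of a measured quantum groupoid with a central basis span a continuous field of $\Cs$-algebras, invariant under all the structure. We show that this fails for the pair groupoid of a countable set. We then give a short proof of a corrected theorem, for algebras with separable predual. It suffices to take the coefficients in a smaller module, chosen by Egorov's theorem. It follows that an abelian measured quantum groupoid comes from a locally compact groupoid with a Haar system, and that a measured quantum groupoid whose basis is also central in the dual is a continuous field of locally compact quantum groups.
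\end{abstract}

\keywords{Measured quantum groupoids, continuous fields of $\Cs$-algebras, Haar systems}
\maketitle

\section{Introduction}

\subsection{}
Hopf bimodules and pseudo-multiplicative unitaries are due to J.-M. Vallin (\cite{Val1}, \cite{Val2}). They do for groupoids what Hopf--von Neumann algebras and multiplicative unitaries \cite{BS} do for groups, and they also arise from depth 2 inclusions \cite{EV}. By adding invariant operator-valued weights, F. Lesieur \cite{L} obtained measured quantum groupoids, whose axioms were simplified by M. Enock \cite{E1}. When the basis is $\mathbf C$, these are locally compact quantum groups, and they have an equivalent $\Cs$-algebraic description \cite{KV}.

\subsection{}
In \cite{E2}, Enock looks for such a description for a measured quantum groupoid $(N,M,\alpha,\beta,\Gamma,T,T',\nu)$ with $\alpha(N)\subset Z(M)$. Let $A_n(W)$ be the norm closed span of the coefficients of its unitary $W$, and $X$ the spectrum of the norm closure of $\gM_\nu$. His main theorem (\cite{E2}, 5.8 and 6.5; we always refer to the arXiv version) asserts that $A_n(W)$ is a continuous field of $\Cs$-algebras over $X$, to which the coproduct, the co-inverse, the scaling group and the invariant weights restrict. He applies it to abelian measured quantum groupoids and to fields of quantum groups in the sense of E. Blanchard \cite{Bl2}.

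For an arbitrary basis, $\Cs$-algebraic frameworks built on fiber products have been developed by T. Timmermann \cite{Ti} and by Enock \cite{E3}. We use none of their results.

\subsection{}
The main theorem of \cite{E2} cannot be proved as it stands. For the pair groupoid of $\mathbb N$, both its assertion on the coproduct and its assertion on the weights are false (\ref{pair}). Its proof applies Dini's theorem to weakly convergent increasing sequences in $N$ (\cite{E2}, 2.2, 4.8, 5.2, 5.6), but such a sequence need only converge outside a nowhere dense subset of the spectrum.

We prove the theorem (\ref{main}), over the same space $X$, with the following changes.

(i) $A_n(W)$ is replaced by a weakly dense $\Cs$-algebra $A\subset A_n(W)$, which depends on choices. Each element of $A_n(W)$ belongs to $A$ once an arbitrarily small part of the basis is cut off.

(ii) We do not assert that the weights $\varphi^x$ are faithful on every fiber, nor that $x\mapsto\varphi^x(a)$ is continuous whenever $T(a)$ is bounded. In general no algebra with the other properties satisfies either assertion (\ref{fibers}). We obtain faithfulness almost everywhere for each given element, and continuity on a dense subalgebra. The invariance formula on the fibers involves two points of $X$, a range and a source.

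(iii) We assume that $M$ has a separable predual. This is the usual setting of the disintegration theory used in (\cite{E2}, chapter 6), but it is not among the stated hypotheses there, and we do not treat the non-separable case.

Under this assumption, the existence statements in both applications of \cite{E2} hold in full, with weights which are faithful on every fiber (\ref{haar}, \ref{bicentral}).

\subsection{}
The proof has two steps. Egorov's theorem turns a few density statements in Hilbert spaces into equalities of Hilbert $\Cs$-modules. The pentagonal relation and manageability then give the theorem by manipulations of closed linear spans. We need neither strictly convergent expansions of the coproduct nor disintegration of weights on $\Cs$-algebras. From the theory of measured quantum groupoids we use only the general facts recalled in \ref{facts}.

Several ideas are borrowed. The use of coefficients of $W$, and formulas like \ref{coef}(ii) and (iii), are in \cite{E2}. Condition \ref{module}(iii) is one of Timmermann's axioms \cite{Ti}. The proof of \ref{key} adapts S. L. Woronowicz's argument for manageable multiplicative unitaries \cite{Wo}. Discarding a small set of units in order to gain a topology is A. Ramsay's method \cite{Ra}, and the local equivalence relations of \ref{haar} come from the construction of countable sections (\cite{Ra}, \cite{Ke}).

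\subsection{}
Chapter \ref{prelim} contains two lemmas on modules over an abelian von Neumann algebra. Chapter \ref{mqg} recalls the general theory and gives the counterexamples. We construct $A$ in chapter \ref{algebra}, restrict the coproduct in chapter \ref{coproduct}, and study the fibers in chapter \ref{fields}, which ends with the main theorem. Chapters \ref{abelian} and \ref{qg} contain the applications.

\section{Preliminaries}
\label{prelim}
We fix here the notations for modules (\ref{modules}), put Egorov's theorem in a convenient form (\ref{egorov}), and show that continuity of fields is automatic in our situation (\ref{glimm}). Square brackets denote norm closed linear spans.

\subsection{Modules over an abelian von Neumann algebra}
\label{modules}
Let $N$ be an abelian von Neumann algebra with separable predual, $\nu$ a normal semi-finite faithful weight on $N$, and $C_0(X)$ the norm closure of $\gM_\nu$. Then $X$ is a dense open subset of the spectrum of $N$, it is extremally disconnected, and $\nu$ is a Radon measure on it. For a subset of $X$, being meagre, nowhere dense or negligible are equivalent \cite{Di}.

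An $N$-module is a separable Hilbert space $\K$ with a normal unital representation of $N$. It is a direct integral over a standard measure space. The essentially bounded measurable fields form a Hilbert $\Cs$-module $\K_b$ over $N$, with inner product $\langle\xi,\eta\rangle$ linear in $\xi$. Norms and closed spans in $\K_b$ always refer to the essential supremum norm. If $p\in N$ is a projection with $\nu(p)<\infty$, then $p\K_b$ consists of $\nu$-bounded vectors of $\K$. Formulas for $\nu$-bounded vectors extend to $\K_b$ by letting $p$ increase to $1$. We call $S\subset\K_b$ \emph{total} if $\gN_\nu S$ spans a dense subspace of the Hilbert space $\K$.

\subsection{Lemma}
\label{egorov}
{\it For $j\ge1$, let $\K_j$ be an $N$-module, $S_j\subset(\K_j)_b$ a total set, and $\xi_j\in(\K_j)_b$. There are projections $p_k\uparrow1$ in $N$ such that $\nu(p_k)<\infty$ and $p_k\xi_j\in[p_kNS_j]$ for all $j,k$.}

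\begin{proof}
Fix a faithful normal state $\omega$ on $N$. Some sequence in the span of $NS_j$ converges to $\xi_j$ almost everywhere. Egorov's theorem gives, for $l\geq1$, a projection $p_{j,l}$ on which the convergence is uniform, with $\nu(p_{j,l})<\infty$ and $\omega(1-p_{j,l})<2^{-j-l}$. Take $p_k=\bigwedge_{j\ge1,\,l\ge k}p_{j,l}$.
\end{proof}

\subsection{Lemma}
\label{glimm}
{\it For $i=1,2$, let $D_i$ be a $\Cs$-algebra of decomposable operators on an $N$-module $\K_i$, with $[C_0(X)D_i]=D_i$. Write $d^x$ for the image of $d\in D_i$ in the fiber $D_i^x$ at $x\in X$. Then:

(i) $D_i$ is a continuous field over $X$, that is, $x\mapsto\|d^x\|$ is continuous;

(ii) on the relative tensor product $\K_1\otimes_N\K_2$, we have
\[\Big\|\sum_k a_k\otimes b_k\Big\|=\sup_{x\in X}\Big\|\sum_k a_k^x\otimes b_k^x\Big\|_{\min}\qquad(a_k\in D_1,\ b_k\in D_2).\]
So the closure $D_1\otimes_ND_2$ of these sums is Blanchard's minimal tensor product \cite{Bl1}. It is again a continuous field, and this product is associative.}

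\begin{proof}
(i) This is Glimm's argument \cite{Gli}. Let $|d|\in N$ be the field of norms of the decomposable operator $d$. For a projection $p\in N$ we have $\|pd\|=\|p|d|\|$. Hence $\|d^x\|=\inf\{\|pd\|:p(x)=1\}=|d|(x)$, which is continuous.

(ii) The algebra $D_1\otimes_ND_2$ acts faithfully on the Hilbert $\Cs$-module $(\K_1)_b\otimes_N(\K_2)_b$, whose fibers are Hilbert tensor products. This gives $\le$.

Since $|a\otimes b|=|a||b|$, the fiber of $D_1\otimes_ND_2$ at $x$ defines a $\Cs$-seminorm $\gamma$ on $D_1^x\odot D_2^x$ with $\gamma(a\otimes b)=\|a\|\|b\|$. Such a seminorm dominates the minimal norm, by the proof of Takesaki's theorem in (\cite{BO}, 3.4). Indeed, given pure states $\phi_i$ of $D_i^x$, there are nets of positive elements $e_i$ of norm one with $\|e_iae_i-\phi_i(a)e_i^2\|\to0$ for all $a$ \cite{AAP}. Compressing by $e_1\otimes e_2$ gives $|\phi_1\otimes\phi_2|\le\gamma$, and the representations associated with these product states determine the minimal norm. This gives $\ge$.

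The last assertions follow from (i) and the associativity of relative tensor products.
\end{proof}

\subsection{Weights (\cite{T}, VI.1.26 and VII.2)}
\label{weights}
A left Hilbert algebra $\mathfrak A$ defines a normal semi-finite faithful weight $\psi$ on its left von Neumann algebra. Each $b\in\gN_\psi$ is the strong limit of operators $b_n$ with $\Lambda_\psi(b_n)\in\mathfrak A$, $\|b_n\|\le\|b\|$ and $\Lambda_\psi(b_n)\to\Lambda_\psi(b)$. For $a\ge0$,
\[\psi(a)=\sup\{(aJ_\psi\Lambda_\psi(b)|J_\psi\Lambda_\psi(b)):b\in\gN_\psi,\ \|b\|\le1\},\]
and it is therefore enough to take those $b$ for which $\Lambda_\psi(b)\in\mathfrak A$.

\section{Measured quantum groupoids}
\label{mqg}
We recall the general theory in the form it takes for a central basis (\ref{facts}), and derive three rules for computing with coefficients (\ref{coef}). We then explain why the statement of \cite{E2} has to be changed (\ref{pair}, \ref{fibers}).

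\subsection{Notations}
\label{notations}
From now on, $\gG=(N,M,\alpha,\beta,\Gamma,T,T',\nu)$ is a measured quantum groupoid (\cite{E1}, chapter 3) such that $M_*$ is separable and $\alpha(N)\subset Z(M)$. Let $R$ be its co-inverse and $\tau$ its scaling group. As $\beta=R\alpha$, the algebra $\beta(N)$ is also central. We make the usual normalization $T'=RTR$, which changes none of the other data.

Let $\Phi=\nu\circ\alpha^{-1}\circ T$, with Hilbert space $H$ and modular objects $J,\Delta,\sigma$. Let $\sigma'_t=R\sigma_{-t}R$ be the modular group of $\Phi\circ R$. Let $P^{it}$ and $Q^{it}$ be the standard implementations of $\tau_t$ and $\sigma'_t$, and $\hJ$ the modular conjugation of the dual weight.

We abbreviate ${}_\beta\otimes_\alpha$ to $\otimes_\beta$, and ${}_\alpha\otimes_\alpha$ to $\otimes_\alpha$. Unless otherwise stated, $H$ is an $N$-module through $\alpha$, and $H\otimes_\beta H$ and $H\otimes_\alpha H$ are $N$-modules through $\alpha\otimes1$. The GNS map of $\Phi$ gives $\Lambda:\gN_T\to H_b$, with $\alpha(\langle\Lambda a,\Lambda b\rangle)=T(b^*a)$. For a bounded field $\xi$, put $\rho^\beta_\xi v=v\otimes_\beta\xi$ and $\rho^\alpha_\xi v=v\otimes_\alpha\xi$. Similarly, $\ell_v$ is the operator $\xi\mapsto v\otimes\xi$, when $v$ is bounded for the relevant action.

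The pseudo-multiplicative unitary is a map $W:H\otimes_\beta H\to H\otimes_\alpha H$. Its coefficients are
\[w(\xi,\eta)=(\rho^\alpha_\eta)^*W\rho^\beta_\xi\qquad(\xi,\eta\in H_b),\]
and $A_n(W)$ is the closed span of those with $\xi,\eta\in H_b\cap H$. Clearly
\begin{equation}\label{bound}
w(\xi,\eta)^*w(\xi,\eta)\le\|\eta\|^2\beta(\langle\xi,\xi\rangle).
\end{equation}

\subsection{Theorem (\cite{L}; \cite{E1}, chapter 3)}
\label{facts}
{\it (i) $W$ commutes with $\alpha(N)\otimes1$, $\beta(N)\otimes1$ and $1\otimes\beta(N)$. It satisfies $W_{12}W_{13}W_{23}=W_{23}W_{12}$ and $\Gamma(a)=W^*(1\otimes a)W$. Its coefficients span a weakly dense subspace of $M$.

(ii) For $a,b\in\gN_T$, and $v,v'$ bounded for $\beta$, we have $\ell_{v'}^*\Gamma(a)\ell_v\in\gN_T$ and
\begin{gather}
\Lambda(\ell_{v'}^*\Gamma(a)\ell_v)=\ell_{v'}^*W^*(v\otimes_\alpha\Lambda a),\label{defW}\\
\Gamma(a)\rho^\beta_{J\Lambda b}=(1\otimes JbJ)W^*\rho^\alpha_{\Lambda a}.\label{gns}
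\end{gather}

(iii) We have $R(a)=\hJ a^*\hJ$ and $\Gamma R=\varsigma(R*R)\Gamma$, where $\varsigma$ is the flip. Moreover $R(w(\xi,\eta))=w(J\eta,J\xi)$, or equivalently $(\hJ\otimes J)W=W^*(\hJ\otimes J)$.

(iv) The groups $P^{it},Q^{it},\Delta^{it}$ commute with $J$, $\alpha(N)$ and $\beta(N)$. We have $\Gamma\sigma'_t=(\sigma'_t*\tau_{-t})\Gamma$ and $\tau_t(w(\xi,\eta))=w(P^{it}\xi,P^{it}\eta)$. The unitary $W$ is manageable:
\begin{equation}\label{manage}
w(J\xi,J\eta)P^{-1/2}\subset P^{-1/2}w(\xi,\eta)^*.
\end{equation}

(v) The scaling operator $q$ is positive, non-singular and affiliated with $\alpha(N)\cap\beta(N)$. On its bounded spectral subspaces away from $0$, we have $P^{it}\Lambda a=q^{t/2}\Lambda(\tau_ta)$ and $Q^{it}\Lambda a=q^{-t/2}\Lambda(\sigma'_ta)$.

(vi) The left ideal $\gN_T\cap\gN_{RTR}$ is weakly dense, and its image under $\Lambda$ is total {\rm(\cite{L}, 6.5 and 6.6)}.}

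\medskip
It follows from (i) that, for $m,n\in N$,
\begin{equation}\label{lin}
w(\alpha(m)\xi,\alpha(n^*)\eta)=\alpha(n)\beta(m)w(\xi,\eta),\qquad w(\beta(n)\xi,\eta)=w(\xi,\beta(n^*)\eta).
\end{equation}
Formula \eqref{gns} can also be written
\begin{equation}\label{slice}
(\rho^\beta_{J\Lambda b})^*\Gamma(a^*)\rho^\beta_\xi=w(Jb^*J\xi,\Lambda a).
\end{equation}

\subsection{Lemma}
\label{coef}
{\it (i) For $\Xi,\Theta\in(H\otimes_\beta H)_b$, put $w(\Xi,\Theta)=(\rho^\alpha_\Theta)^*W_{12}\rho^\beta_\Xi$. Then
\begin{gather*}
w(\xi',\eta')w(\xi,\eta)=w\big(W^*(\xi'\otimes_\alpha\xi),W^*(\eta'\otimes_\alpha\eta)\big),\\
w(\Xi,\zeta\otimes_\beta\zeta')=w((\rho^\beta_{\zeta'})^*\Xi,\zeta).
\end{gather*}

(ii) If $\xi$, $P^{-1/2}\xi$, $\eta$ and $P^{1/2}\eta$ belong to $H_b$, then $w(\xi,\eta)^*=w(JP^{-1/2}\xi,JP^{1/2}\eta)$.

(iii) $\sigma'_t(w(\xi,\eta))=w(P^{-it}\xi,Q^{it}\eta)$.}

\begin{proof}
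(i) The first formula is a slice of $W_{12}W_{13}=W_{23}W_{12}W_{23}^*$. The second holds because $1\otimes(\rho^\beta_{\zeta'})^*$ intertwines $W_{12}$ and $W$.

(ii) By \eqref{manage}, $w(\xi,\eta)^*=\tau_{-i/2}(w(J\xi,J\eta))$. Continue $t\mapsto w(P^{it}J\xi,P^{it}J\eta)$ analytically to $t=-i/2$, and use $P^{1/2}J=JP^{-1/2}$.

(iii) Let $a,b\in\gN_T$ be supported where $q$ and $q^{-1}$ are bounded. By \ref{facts}(iv), $\sigma'_t$ sends the left side of \eqref{slice} to $(\rho^\beta_{JP^{-it}\Lambda b})^*\Gamma(\sigma'_t(a)^*)\rho^\beta_{P^{-it}\xi}$. By \ref{facts}(v) and \eqref{slice}, this equals
\[w(q^{-t/2}P^{-it}Jb^*J\xi,\ q^{t/2}Q^{it}\Lambda a).\]
The powers of $q$ cancel by \eqref{lin}. So the formula holds on total sets of vectors, and hence everywhere, by \ref{egorov} and \eqref{lin}.
\end{proof}

\subsection{Example}
\label{pair}
{\it For the pair groupoid $\mathbb N\times\mathbb N$, with counting measures as Haar system and a faithful probability $\nu$, the weights $\Phi$ and $T$ are not densely defined on $A_n(W)$, and $\Gamma(A_n(W))\not\subset M(A_n(W)\otimes_NA_n(W))$.}

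\begin{proof}
Here $M=\ell^\infty(\mathbb N^2)$ and $\Gamma(f)(x,y,z)=f(x,z)$. The bounded vectors are the functions with $\sup_x\sum_z|\xi(x,z)|^2<\infty$, and
\[w(\xi,\eta)(x,y)=\sum_z\xi(y,z)\overline{\eta(x,z)}.\]
For $\xi(x,z)=\delta_{z,0}$ we get $w(\xi,\xi)=1$. Both weights are infinite on positive elements close to $1$, which proves the first assertion.

It also follows that $A_n(W)\otimes_NA_n(W)$ is unital. Its multipliers are thus uniform limits of finite sums $\sum_if_i(x,y)g_i(y,z)$ of bounded functions. For $\xi(x,z)=\delta_{x,z}$ we get $\Gamma(w(\xi,\xi))(x,0,z)=\delta_{x,z}$. If this were such a limit, the functions $z\mapsto\delta_{x,z}$ would form a totally bounded subset of $\ell^\infty$. But their mutual distances are $1$.
\end{proof}

\subsection{Examples}
\label{fibers}
In the two examples below, intervals carry Lebesgue measure, so $X$ is compact. We let $A$ be \emph{any} weakly dense sub-$\Cs$-algebra of $M$ which is stable under multiplication by $\alpha(N)$ and $\beta(N)$, and on which $T$ is densely defined. We let $\varphi^x$ be weights on its fibers such that, for $a\geq 0$, the function $x\mapsto\varphi^x(a^x)$ is lower semi-continuous and almost everywhere equal to $T(a)$.

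(i) \emph{Some $\varphi^x$ may fail to be faithful.} Take the groupoid $[0,1]^3$ with $r(y,t,u)=(y,t)$, $s(y,t,u)=(y,u)$ and $T(f)=\int f\,du$. Let $a\in A^+$ with $\|a\|>1$. Choose disjoint sets $Y_n$, and intervals $I_n$ of length $1/n$, such that $\{a>1\}$ meets each $Y_n\times[0,1]\times I_n$ in positive measure. Put $b=a\beta(\sum_n1_{Y_n\times I_n})$. Above $Y_n$ there is a point $x_n\in X$ with $\|b^{x_n}\|\ge1$, and lower semi-continuity gives $\varphi^{x_n}(b^{x_n})\le\|a\|/n$. At a cluster point $x$, we have $\|b^x\|\ge1$ and $\varphi^x(b^x)=0$.

(ii) \emph{The function $\varphi^x(a^x)$ may be discontinuous although $T(a)$ is bounded.} Take the bundle of groups $[0,1]\times\mathbb Z$, and orthogonal non-zero projections $e_n\in N$. As $T$ is unbounded on $\alpha(e_n)A$, this algebra contains some $a_n\geq0$ with $\|a_n\|\le1/n$ and $\|T(a_n)\|=1$. Put $a=\sum a_n$, and let $x$ be a cluster point of points $x_n$ with $T(a_n)(x_n)=1$. Then $a^x=0$, whereas the continuous function $T(a)$ equals $1$ at $x$.

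\section{An invariant sub-$\Cs$-algebra of a measured quantum groupoid}
\label{algebra}
We choose a submodule $E$ of $H_b$ (\ref{module}). The corresponding coefficients span a $\Cs$-algebra which is invariant under $R$, $\tau$, $\sigma$ and $\sigma'$ (\ref{A}), and on which $T$ is densely defined (\ref{dense}).

\subsection{Proposition}
\label{module}
{\it There is a total closed subspace $E\subset H_b$ such that:

(i) $E$ is stable under $\alpha(N)$, $\beta(N)$ and $J$, and $E=[\alpha(C_0(X))E]$;

(ii) for $L=P,Q,\Delta$, we have $[f(L)E:f\in C_0(0,\infty)]=E$, so that $L^{it}$ acts on $E$ with norm continuous orbits;

(iii) $W[E\otimes_\beta E]=[E\otimes_\alpha E]$;

(iv) $E=[\Lambda(C)]=[C^*E]$ for some subspace $C\subset\gN_T$ stable under $c\mapsto R(c^*)$.}

\begin{proof}
The ideal $\gN_T\cap\gN_{RTR}$ is stable under $c\mapsto R(c^*)$. By \ref{facts}(vi), it has a countable stable subset $\mathcal C$ such that $S=\Lambda(\mathcal C)$ is total and some sequence in $\mathcal C$ converges strongly to $1$. Let $\mathcal F$ be countable and dense in $C_0(0,\infty)$. Each of
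\[(S,JS),\quad(S,\mathcal C^*S),\quad(S,\mathcal F(L)S)\ \ (L=P,Q,\Delta),\quad(S\otimes_\alpha S,\,W(S\otimes_\beta S))\]
is a pair of countable total sets. Apply \ref{egorov} to all their elements at once, each element being approximated from the other set of its pair. We get an ideal $B=[\bigcup_kp_kN]\subset C_0(X)$ such that $[BS_1]=[BS_2]$ for each of these pairs $(S_1,S_2)$.

Let $C$ be the span of $\alpha(B)\beta(B)\mathcal C$, and
\[E=[\alpha(B)\beta(B)S].\]
This space is total because $\alpha(p_k)\beta(p_k)\uparrow1$. Multiplying the equalities for the first five pairs by $\beta(B)$ gives (i), (ii) and (iv). Multiplying the last one by $\beta(B)\otimes\beta(B)$, which commutes with $W$, gives (iii).
\end{proof}

We fix $E$ and $C$. Let $E_c$ be the span of the $f(P)E$ with $f\in C_c(0,\infty)$. It is dense in $E$ and stable under $P^{\pm1/2}$. We define
\[A=[w(E,E)].\]

\subsection{Theorem}
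\label{A}
{\it (i) $A$ is a $\Cs$-algebra, stable under multiplication by $\alpha(N)$ and $\beta(N)$, and $[AE]=E$.

(ii) $A\subset A_n(W)$. For each $a\in A_n(W)$ there are projections $p_k\uparrow1$ in $N$ with $\alpha(p_k)\beta(p_k)a\in A$. In particular, $A$ is weakly dense in $M$.

(iii) $A$ is invariant under $R$, $\tau$, $\sigma$ and $\sigma'$, and these three groups have norm continuous orbits in $A$.}

\begin{proof}
(i) By \ref{coef}(i) and \ref{module}(iii),
\[AA\subset[w(E\otimes_\beta E,E\otimes_\beta E)]\subset[w(\beta(N)E,E)]=A.\]
Applying \ref{coef}(ii) on $E_c$ gives $A^*=A$. The stability follows from \eqref{lin}. Finally,
\[[AE]=[(\rho^\alpha_E)^*W(E\otimes_\beta E)]=[(\rho^\alpha_E)^*(E\otimes_\alpha E)]=[\alpha(\langle E,E\rangle)E]=E.\]

(ii) By \ref{module}(i), $E\cap H$ is dense in $E$, so $A\subset A_n(W)$. An element of $A_n(W)$ is a limit of sums involving countably many vectors. Apply \ref{egorov} to these vectors and the total set $E$, and use \eqref{lin}. Weak density follows by \ref{facts}(i).

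(iii) For $R$, $\tau$ and $\sigma'$, combine \ref{module}(i), (ii) with \ref{facts}(iii), (iv) and \ref{coef}(iii). Then use $\sigma_t=R\sigma'_{-t}R$.
\end{proof}

\subsection{Proposition}
\label{dense}
{\it The set $\gn=\{a\in A\cap\gN_T:\Lambda a\in E\}$ is a left ideal of $M(A)$. It is dense in $A$, and $\Lambda(\gn)$ is dense in $E$.}

\begin{proof}
It is a left ideal because $[AE]=E$. By \eqref{slice} and \ref{module}(iv), we have $A=[(\rho^\beta_E)^*\Gamma(C^*)\rho^\beta_E]$. The space $F=\hJ E$ consists of fields bounded for $\beta$, and applying $R$ gives
\[A=[\ell_F^*\Gamma(C)\ell_F].\]
Applying $\hJ\otimes J$ to \ref{module}(iii) gives $W^*[F\otimes_\alpha E]=[F\otimes_\beta E]$, where $N$ now acts through $\beta\otimes1$. Hence, by \eqref{defW},
\[[\Lambda(\ell_F^*\Gamma(C)\ell_F)]=[\ell_F^*(F\otimes_\beta E)]=[\alpha(\langle E,E\rangle)E]=E.\]
So $\ell_F^*\Gamma(C)\ell_F\subset\gn$, and both density statements follow.
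\end{proof}

\section{The restriction of the coproduct}
\label{coproduct}
The spaces $[\rho_E^\beta A]$ and $[\rho^\alpha_EA]$ are Hilbert $A$-modules. We show that $W$ is a unitary between them (\ref{key}). The pentagonal relation turns this into the cancellation laws for $\Gamma$ (\ref{cancel}).

\subsection{Proposition}
\label{key}
{\it We have $[W^*\rho^\alpha_EA]=[\rho^\beta_EA]$.}

\begin{proof}
It is enough to prove $\subset$. Indeed, the map $K\mapsto(\hJ\otimes J)K\hJ$ transforms this inclusion into $[W\rho^\beta_EA]\subset[\rho^\alpha_EA]$, which is the reverse one.

Let $\eta,\eta'\in E$ and $\xi'\in E_c$. The operator $\ell_{\xi'}^*W:H\otimes_\beta H\to H$ is $N$-linear. So, for $\Theta\in(H\otimes_\beta H)_b$, we can define
\[K(\Theta)=(1\otimes\ell_{\xi'}^*W)W_{12}^*\rho^\alpha_\Theta:H\to H\otimes_\beta H.\]
We have $\|K(\Theta)\|\le\|\xi'\|\|\Theta\|$, and
\[(\rho^\beta_\xi)^*K(\Theta)=w(W^*(\xi'\otimes_\alpha\xi),\Theta)^*\qquad(\xi\in H_b).\]
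By \ref{coef}(i), it follows that
\[K(W^*(\eta'\otimes_\alpha\eta))=W^*\rho^\alpha_\eta\,w(\xi',\eta')^*.\]
These operators span $[W^*\rho^\alpha_EA]$. In view of \ref{module}(iii), it remains to show that $K=K(\zeta\otimes_\beta\zeta')$ belongs to $[\rho_E^\beta A]$ for $\zeta\in E_c$ and $\zeta'\in E$.

By \ref{coef}(i), $(\rho^\beta_\xi)^*K=w(w(\zeta',\xi)^*\xi',\zeta)^*$. By \eqref{manage},
\[JP^{-1/2}w(\zeta',\xi)^*\xi'=Jw(J\zeta',J\xi)P^{-1/2}\xi'=(\rho^\alpha_\xi)^*\Xi,\]
where
\[\Xi=(J\otimes J)W(P^{-1/2}\xi'\otimes_\beta J\zeta')\in[E\otimes_\alpha E].\]
Put $\zeta''=JP^{1/2}\zeta\in E$. Then \ref{coef}(ii) gives
\[(\rho^\beta_\xi)^*K=w((\rho^\alpha_\xi)^*\Xi,\zeta'')\qquad(\xi\in H_b).\]
Let $\Xi_0=\sum_k\theta_k\otimes_\alpha\theta'_k$ be a finite sum with $\theta_k,\theta_k'\in E$. By \eqref{lin}, the operator $K_0=\sum_k\rho^\beta_{\theta'_k}w(\theta_k,\zeta'')$ satisfies the same identity with $\Xi_0$ in place of $\Xi$. Let $(e_i)$ be fields in $H_b$ whose non-zero values form an orthonormal basis almost everywhere. By \eqref{bound},
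\begin{align*}
(K-K_0)^*(K-K_0)&=\sum_i\big|w((\rho^\alpha_{e_i})^*(\Xi-\Xi_0),\zeta'')\big|^2\\
&\le\|\zeta''\|^2\beta(\langle\Xi-\Xi_0,\Xi-\Xi_0\rangle),
\end{align*}
where $|a|^2$ stands for $a^*a$. Letting $\Xi_0$ tend to $\Xi$, we get $K\in[\rho^\beta_EA]$.
\end{proof}

\subsection{Theorem}
\label{cancel}
{\it Let $A\otimes_NA$ be the closed span of the operators $a\otimes b$ on $H\otimes_\beta H$, for $a,b\in A$. Then
\[[\Gamma(A)(A\otimes1)]=[\Gamma(A)(1\otimes A)]=A\otimes_NA.\]
In particular, $\Gamma$ is a non-degenerate homomorphism from $A$ to $M(A\otimes_NA)$.}

\begin{proof}
For $K\in[\rho^\beta_EA]$, let $K_{13}:H\otimes_\beta H\to H\otimes_\beta(H\otimes_\alpha H)$ be $K\otimes1$ followed by the flip of the last two legs. For $\xi\in E$, put
\[\Psi_\xi(K)=(\rho^\beta_\xi)^*W_{23}^*K_{13}.\]
This map is linear and bounded in $K$, and $\Psi_\xi(\rho^\beta_\eta a)=a\otimes w(\xi,\eta)^*$. Since $W_{23}^*W_{13}^*=W_{12}^*W_{23}^*W_{12}$, we also have
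\[\Psi_\xi(W^*\rho^\alpha_\eta a)=W^*(1\otimes w(\xi,\eta)^*)W(a\otimes1)=\Gamma(w(\xi,\eta)^*)(a\otimes1).\]
So \ref{key} gives $[\Gamma(A)(A\otimes1)]=A\otimes_NA$. For the other equality, apply $\varsigma(R*R)$ and take adjoints.
\end{proof}

\section{Continuous fields of $\Cs$-algebras and of weights}
\label{fields}
The weights on the fibers of $A$ are obtained by specializing the module $E$ (\ref{phix}). All the results are gathered in \ref{main}.

\subsection{Notations}
By \eqref{lin}, the ideal $[\langle E,E\rangle]$ of $C_0(X)$ acts non-degenerately on $A$ through $\alpha$ and through $\beta$. It is the ideal of a dense open set $X_0\subset X$. We denote by $A^x$ and $E_x$ the fibers for $\alpha$, by $\pi_x$ the representation of $A$ on $E_x$, and by $\Lambda_x$, $J_x$, $\Delta_x$ the specializations of $\Lambda$, $J$, $\Delta$. The last one is defined by \ref{module}(ii). The representation $\pi_x$ factors through $A^x$ and is non-degenerate. So $A^x$ and $E_x$ are non-zero exactly for $x\in X_0$.

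\subsection{Proposition}
\label{phix}
{\it There are densely defined lower semi-continuous weights $\varphi^x$ on $A^x$, which we also regard as weights on $A$, with the following properties.

(i) $\varphi^x$ is KMS for $\sigma$, and its GNS representation is $\pi_x$. It is faithful on $A^x$ if $\pi_x$ is.

(ii) For $a\in A^+$, the function $x\mapsto\varphi^x(a)$ is lower semi-continuous and almost everywhere equal to $\alpha^{-1}T(a)$. For $a$ in the span of $\gn^*\gn$, it belongs to $C_0(X)$.

(iii) Let $\omega$ be a state of $A$ whose restrictions to $\alpha(N)$ and $\beta(N)$ are the evaluations at $x$ and $y$. If $a\in A^+$ and $\varphi^x(a)<\infty$, then $\varphi^y((\omega\otimes id)\Gamma(a))=\varphi^x(a)$.

(iv) For each $a\in A$, we have $\|\pi_x(a)\|=\|a^x\|$ on a dense open subset of $X$.}

\begin{proof}
(i) Let $\ga=\gn\cap\gn^*$. This $*$-algebra is $\sigma$-invariant and contains $\gn^*\gn$. By \ref{dense}, it is dense in $A$, and $\Lambda(\ga)$ is dense in $[AE]=E$. For $a\in\ga$, the identity $J\Lambda(a^*)=\Delta^{1/2}\Lambda a$ passes to $E_x$, as one sees by multiplying it by $f(\Delta)$ with $f\in C_c(0,\infty)$. Hence $\Lambda_x(\ga)$ is a left Hilbert algebra. Being dense and invariant under $\Delta_x^{it}$, it is a core for $\Delta_x^{1/2}$, so its modular objects are $J_x$ and $\Delta_x$. Let $\overline{\varphi^x}$ be its weight on $\pi_x(A)''$, and put $\varphi^x=\overline{\varphi^x}\circ\pi_x$. This proves (i).

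(ii) For $b\in\gn$, the GNS vector of $\pi_x(b)$ is $\Lambda_xb$, as follows by multiplying $b$ on the left by an approximate unit taken in $\ga$. So $\varphi^x(c^*b)=\langle\Lambda b,\Lambda c\rangle(x)$ for $b,c\in\gn$, which is the second assertion.

If $\|\pi_x(b)\|\le1$ and $g(t)=\min(1,t^{-1/2})$, then $g(bb^*)b$ is a contraction in $\gn$ with the same image as $b$ under $\Lambda_x$. Therefore \ref{weights} gives
\begin{equation}\label{sup}
\varphi^x(a)=\sup\{\langle aJ\Lambda b,J\Lambda b\rangle(x):b\in\gn,\ \|b\|\le1\}.
\end{equation}
This function is lower semi-continuous, and it is at most $\alpha^{-1}T(a)$. By the argument in (i), $\Lambda(\alpha(\gM_\nu)\ga)$ spans a left Hilbert algebra which defines $\Phi$. So \ref{weights} also gives $\Phi(\alpha(p)a)\le\int p(x)\varphi^x(a)\,d\nu(x)$ for every projection $p\in N$. The two functions therefore agree almost everywhere.

(iii) The slice belongs to $A^y$ by \ref{glimm} and \ref{cancel}. Let $(H_\omega,\pi_\omega,v)$ be the GNS triple of $\omega$. Tensoring the unitary of \ref{key} with $\pi_\omega$ gives a unitary
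\[W_\omega:H_\omega\otimes E_y\to H_\omega\otimes E_x\]
such that $(\pi_\omega\otimes\pi_y)\Gamma(c)=W_\omega^*(1\otimes\pi_x(c))W_\omega$. For $b,c\in\gn$, formula \eqref{gns} becomes
\[W_\omega^*(1\otimes\pi_x(c))W_\omega(v\otimes J_y\Lambda_yb)=(1\otimes J_y\pi_y(b)J_y)W_\omega^*(v\otimes\Lambda_{\varphi^x}(c)).\]
By \ref{weights}, this extends to all $c\in\gN_{\varphi^x}$. Take $c=a^{1/2}$, and take the supremum of the squared norms over the contractions $b\in\gn$. The left side gives $\varphi^y((\omega\otimes id)\Gamma(a))$ by \eqref{sup}. The right side gives $\varphi^x(a)$, since these $b$ include an approximate unit.

(iv) The function $\|\pi_x(a)\|$ is lower semi-continuous, and $\|a^x\|$ is continuous. As $A$ acts faithfully on $E$, they have the same supremum on each compact open set. So the closed set where $\|a^x\|-\|\pi_x(a)\|\ge1/n$ has empty interior. The union of these sets is meagre, hence nowhere dense.
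\end{proof}

\subsection{Theorem}
\label{main}
{\it Let $\gG$ be a measured quantum groupoid such that $M_*$ is separable and $\alpha(N)\subset Z(M)$, and let $X$ be the spectrum of the norm closure of $\gM_\nu$. There is a $\Cs$-algebra $A\subset A_n(W)$, weakly dense in $M$, such that:

(i) $\alpha(N)$ and $\beta(N)$ are contained in $Z(M(A))$, and each of them makes $A$ a continuous field of $\Cs$-algebras over $X$;

(ii) $A\otimes_NA$ is Blanchard's minimal tensor product of these two fields; it is a continuous field, and this product is associative;

(iii) $\Gamma(A)\subset M(A\otimes_NA)$, and $[\Gamma(A)(A\otimes1)]=[\Gamma(A)(1\otimes A)]=A\otimes_NA$;

(iv) $A$ is invariant under the co-inverse and the scaling group, and the latter has norm continuous orbits in $A$;

(v) $\Phi$ and $\Phi\circ R$ restrict to faithful, lower semi-continuous, densely defined KMS weights on $A$, and $T$ and $RTR$ are densely defined on $A$;

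(vi) the restriction of $T$ is given by a field of left-invariant KMS weights $\varphi^x$, with the properties listed in \ref{phix}. The co-inverse induces anti-isomorphisms $R^x$ from the fibers for $\beta$ onto the fibers for $\alpha$, and the weights $\varphi^x\circ R^x$ give $RTR$ in the same way.}

\begin{proof}
Assertions (i) and (ii) follow from \ref{A} and \ref{glimm}, (iii) is \ref{cancel}, and (iv) is in \ref{A}(iii). By \ref{dense}, $\gn\subset\gN_T$ and $\alpha(\gM_\nu)\gn\subset\gN_\Phi$ span dense subspaces of $A$. The other properties in (v) are inherited from $M$, thanks to \ref{A}(iii), and $R$ transports them to the right-invariant weights. Finally, (vi) follows from \ref{phix} and $R\alpha=\beta$.
\end{proof}

\section{Abelian measured quantum groupoids}
\label{abelian}
Suppose that $M$ is abelian. The spectrum of $A$ is then a locally compact groupoid with a continuous invariant system of measures (\ref{groupoid}). By \ref{fibers}(i), these measures need not have full support. A Haar system is obtained on a quotient, with a smaller space of units (\ref{haar}).

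\subsection{Proposition}
\label{groupoid}
{\it The spectrum $G$ of $A$ is a locally compact groupoid over $X_0$, with open range and source maps. The maps $\alpha,\beta,\Gamma,R$ are induced by its range, source, product and inverse. The weights $\varphi^x$ form a continuous left-invariant system of non-zero Radon measures $\lambda^x$ on the fibers $G^x$, which gives $T$.}

\begin{proof}
The maps $\alpha$ and $\beta$ give continuous surjections $r,s:G\to X_0$. They are open by \ref{main}(i), since $r(\{a\ne0\})=\{x:a^x\ne0\}$. By \ref{glimm}, $A\otimes_NA=C_0(G^{(2)})$, where $G^{(2)}=\{(g,h):s(g)=r(h)\}$. So $\Gamma$ gives a continuous associative product, with $r(gh)=r(g)$ and $s(gh)=s(h)$.

As $W$ commutes with $M\otimes1$, we have $W^*(a\otimes b)W=(a\otimes1)\Gamma(b)$. By \ref{cancel}, the map $(g,h)\mapsto(g,gh)$ is therefore a homeomorphism from $G^{(2)}$ onto $\{(g,k):r(g)=r(k)\}$. So left translations are bijective. By means of $R$, so are right translations.

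The solution $e$ of $ge=g$ is idempotent, and is thus a two-sided unit at $s(g)$, by cancellation. The solution of $gh=e_{r(g)}$ is an inverse of $g$. Both depend continuously on $g$, and $s$ is open, so $G$ is a topological groupoid.

The dense ideal $\gn$ contains $C_c(G)$, so the assertions on $\lambda^x$ follow from \ref{phix}. We have $E_x=L^2(\lambda^x)$. By \eqref{gns}, the unitary $W_g:E_{s(g)}\to E_{r(g)}$ attached to the character $g$ is left translation, and
\[w(\xi,\eta)(g)=(W_g\xi_{s(g)}|\eta_{r(g)}).\]
Now $R(w(\xi,\eta))=w(\bar\eta,\bar\xi)$ shows that $R$ is induced by the inverse.
\end{proof}

\subsection{Theorem}
\label{haar}
{\it Every abelian measured quantum groupoid with separable predual, normalized by $T'=RTR$, is that of a locally compact Hausdorff groupoid with a continuous Haar system of full support and a quasi-invariant Radon measure.}

\begin{proof}
We start from $G$, and write $Z$ for its space of units. Restricting $G$ to a dense open subset of $Z$ does not change $\gG$. By \ref{modules}, we may thus discard the closure of any meagre set of units.

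\emph{Step 1: we may assume that $r$ is open on the isotropy bundle $I=\{g:r(g)=s(g)\}$.}
By the construction of $E$, there is a countable set $S_0\subset C_c(G)$ such that $E=[\alpha(N)\beta(N)\Lambda(S_0)]$. As $W_g\neq0$, every $g$ belongs to some $(\operatorname{supp}\eta)(\operatorname{supp}\xi)^{-1}$ with $\xi,\eta\in S_0$. So $G$ is $\sigma$-compact, and $A$ has a strictly positive element $a$.

By \ref{key}, there is a countable set $S_1\subset E$ with $W\rho^\beta_{\Lambda(S_0)}a\subset[\rho^\alpha_{S_1}A]$. For $h\in G^x_x$, the values at $h$ of the functions in $w(\Lambda(S_0),S_1)$ then determine $W_h$ on $\Lambda_x(S_0)$. Since $W_h$ commutes with $\beta(N)$, they determine $W_h$, and hence $h$.

These countably many functions, together with $a$, provide a countable family of compact sets $K\subset I$, stable under finite intersections, with the following property: for $h\in G_x^x$, the intersection of the $K$ containing $h$ meets $G^x_x$ only in $h$. Discard the boundaries of all the $r(K)$. Let $x$ be a remaining unit, and $O$ an open neighborhood of $h\in G^x_x$. By compactness, some $K\ni h$ satisfies $x\notin r(K\setminus O)$. Then $r(K)\setminus r(K\setminus O)$ is a neighborhood of $x$ contained in $r(I\cap O)$.

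\emph{Step 2: $G$ is the pull-back of a groupoid whose isotropy bundle is open.}
Let $x\in Z$, and let $V$ be a symmetric, relatively compact, open neighborhood of $x$ in $G$. For every small enough compact open neighborhood $U\subset V\cap Z$ of $x$, we have
\[\mathcal S:=(r,s)(V)\cap U^2=(r,s)(\overline V\,\overline V)\cap U^2.\]
Otherwise, a net $g_i\in\overline V\,\overline V$ with $(r,s)(g_i)\notin(r,s)(V)$ would converge to some $h\in G^x_x$. By Step 1, after passing to a subnet, there are $h_i\in I$ above $r(g_i)$ which converge to $h$. Then $h_i^{-1}g_i$ is eventually in $V$, a contradiction.

So $\mathcal S$ is a closed equivalence relation on $U$, and saturations of open sets are open. Replace $Z$ by the union of a maximal disjoint family of such sets $U$. Let $Y$ be the disjoint union of the spaces $U/\mathcal S$. The quotient map $\pi:Z\to Y$ is open and proper. Hence $Y$ is extremally disconnected, and its meagre sets are nowhere dense.

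By Gleason's theorem \cite{Gle}, a continuous map defined on an extremally disconnected compact space lifts through any continuous surjection of compact spaces. So $\pi$ has a continuous section, by which we regard $Y$ as a closed subset of $Z$. For the same reason, there is a continuous map $c:Z\to G$ with $s(c(x))=x$ and $r(c(x))=\pi(x)$. Let $L=G|_Y$. Then
\[g\mapsto\big(r(g),\ c(r(g))\,g\,c(s(g))^{-1},\ s(g)\big)\]
identifies $G$ with $Z\times_YL\times_YZ$.

If $g_i\in L$ converges to an element of $I$, the argument with the $h_i$ shows that $(r,s)(g_i)$ is eventually in $\mathcal S$. This means that $r(g_i)=s(g_i)$. So $I\cap L$ is open in $L$.

\emph{Step 3: the measures.}
For $y\in Y$, the fiber $G^y$ is the disjoint union of the open sets $L^y_{y'}\times\pi^{-1}(y')$. By uniqueness of Haar measure, the restriction of $\lambda^y$ to $L^y_y\times\pi^{-1}(y)$ is the product of a Haar measure and a measure $m_y$, which is either zero or a probability. Its restriction to $L^y_{y'}\times\pi^{-1}(y')$ is a translate of the measure so obtained for $y'$. As $T$ is faithful, it follows that
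\begin{equation}\label{empty}
\text{an open subset of $Z$ which is negligible for every $m_y$ is empty.}
\end{equation}
By continuity of $\lambda$, the set $\{y:m_y\ne0\}$ is open, and $m_y$ is weakly continuous on it. This set is dense by \eqref{empty}, and we restrict to it.

Choose a generator $\iota$ of $N$ with $0\le\iota\le1$, regarded as a continuous function on $Z$. For each rational open interval $\theta$, the set $Y_\theta=\{y:m_y(\iota^{-1}\theta)>0\}$ is open. After discarding their boundaries, these sets are also closed. Then $\pi^{-1}(Y\setminus Y_\theta)\cap\iota^{-1}\theta$ is empty, by \eqref{empty}. In other words, the support of $\iota_*m_y$ is $\iota(\pi^{-1}(y))$ for every $y$.

Let $Z'=(\pi,\iota)(Z)$, a closed subset of $Y\times[0,1]$, and let
\[G'=Z'\times_YL\times_YZ'.\]
The natural homomorphism $G\to G'$ is continuous, proper and onto. The images of the $\lambda^x$ form a continuous left-invariant system on $G'$, and we have just seen that they have full support.

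The weak closure of $C_0(G')$ in $M$ contains $C_0(L)$, $\alpha(\iota)$ and $\beta(\iota)$. So it contains $[\alpha(N)\beta(N)C_0(L)]=C_0(G)$, and is equal to $M$. Thus $M=L^\infty(G')$ and $N=L^\infty(Z',\nu')$, where $\nu'$ is the image of $\nu$, and $\alpha,\beta,\Gamma,T,R$ are those of $G'$. The measure $\nu'$ is quasi-invariant because $R$ is normal.
\end{proof}

\section{Fields of locally compact quantum groups}
\label{qg}
When $\alpha=\beta$, the algebra $A$ is countably generated over $N$, and the obstruction of \ref{fibers}(i) disappears.

\subsection{Theorem}
\label{bicentral}
{\it Suppose that $M_*$ is separable, and that $\alpha(N)$ is central in $M$ and in its dual $\widehat M$. There is a dense open set $X_1\subset X$ such that, for every $x\in X_1$, the fiber $\mathbf G^x=(A^x,\Gamma^x,\varphi^x,\varphi^x\circ R^x)$ of the continuous field $A$ is a reduced $\Cs$-algebraic quantum group. Moreover, $\gG=\int^\oplus_{X_1}\mathbf G^x\,d\nu(x)$.}

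\begin{proof}
We have $\beta(n)=\hJ\alpha(n^*)\hJ=\alpha(n)$. So $E$ is countably generated over $\alpha(N)$, and so is $A$, by \eqref{lin}. Hence some countable subset of $A$ has dense image in every $A^x$. By \ref{phix}(iv) and \ref{modules}, there is a dense open set $X_1\subset X_0$ on which $\pi_x$, and therefore $\varphi^x$, is faithful on $A^x$.

As $\Gamma$ is $N$-linear, \ref{main}(ii) and (iii) give non-degenerate coassociative homomorphisms $\Gamma^x:A^x\to M(A^x\otimes_{\min}A^x)$ which satisfy both cancellation laws. The KMS weight $\varphi^x$ is left-invariant by \ref{phix}(iii), and $\varphi^x\circ R^x$ is then right-invariant. So the axioms of (\cite{KV}, 4.1) hold.

Finally, $H=\int^\oplus E_x\,d\nu(x)$ and $M=A''=\int^\oplus\pi_x(A)''\,d\nu(x)$. The two coproducts agree on $A$, hence on $M$. The weights $\Phi$ and $\int^\oplus\overline{\varphi^x}\,d\nu(x)$ are both defined by the left Hilbert algebra spanned by $\Lambda(\alpha(\gM_\nu)\ga)$, so they are equal. Hence the left-invariant operator-valued weights agree, and by means of $R$ so do the right-invariant ones.
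\end{proof}

\end{document}
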